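\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Oc}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bA}{\mathbf A}

\title{The density of ISE is a time-changed Langevin excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the law of the whole local time process of linear Brownian motion indexed by a stable tree of index $\alpha\in(1,2]$ and unit mass. For $\alpha=2$, this process is the density of the integrated super-Brownian excursion (ISE). When each level is parametrized by the mass lying to its left, half the square of the local time becomes an excursion of the integral of a spectrally negative stable process, which leaves $0$ and returns to $0$ with zero velocity. This is a second-order counterpart of Jeulin's identity. It yields the stochastic differential equation for the density of ISE conjectured by Chapuy and Marckert, with an explicit drift. We also extend the Ray--Knight theorems of Le Gall and of Le Gall and Perkins to every stable branching mechanism. The proof starts from the branching structure of level sets, in the spirit of Bertoin, Riera and Rosales-Ortiz.
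\end{abstract}

\section{Introduction}

The theorems of Ray and Knight describe the local times of linear Brownian motion as a Markov process in the space variable. For the normalized Brownian excursion, this description takes the form of Jeulin's identity \cite{Je}: if each level is parametrized by the time spent below it, then half the local time is again a normalized Brownian excursion. We look for the corresponding identity when Brownian motion is indexed by a random tree.

Informally, consider a stable tree of index $\alpha\in(1,2]$ whose points carry labels that evolve along the branches as Brownian motion, starting from $0$ at the root. The occupation measure $\Oc$ of the labels has a density $L$, the local time \cite{Su,MP,BMJ}. When $\alpha=2$ and the tree has unit mass, $\Oc$ is the integrated super-Brownian excursion of Aldous \cite{Al}. Its density is the limit of the vertical profiles of large labelled trees \cite{BMJ}. Read from the left end of its support, it describes the distances to the root in large random quadrangulations \cite{CS}.

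Chapuy and Marckert \cite{CM} proved that the density of ISE has a continuous derivative $\dot L$. They conjectured that, to the right of the origin,
\begin{equation}\label{E:conj}
\dd \dot L(x)=\sqrt{2L(x)}\,\dd B_x+G\Big(\dot L(x),L(x),\int_{-\infty}^xL\Big)\dd x
\end{equation}
for a Brownian motion $B$ and some continuous function $G$; the constant in the first term depends on the normalization. Their prediction rests on product formulas for discrete trees \cite{BMC}, which exhibit the profile as a conditioned second-order Markov chain. The idea that $L$ should be a conditioned version of the driftless equation is therefore theirs. See also \cite{MD} for Markov properties of discrete profiles.

In the continuum, Le Gall \cite{LG} showed that $(L,\dot L)$ is a Markov process, and Le Gall and Perkins \cite{LGP} obtained its stochastic differential equation. Both works deal with quadratic branching and leave the total mass free. As far as we know, neither \eqref{E:conj} nor a Ray--Knight theorem for $\alpha<2$ has been established before.

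Our approach takes its cue from the work of Bertoin, Riera and Rosales-Ortiz \cite{BRR} on self-similar Markov trees. There, a level set measured by its local time is itself a branching tree. The excursions away from the level form a Poisson process, stopped when the walk that encodes this tree first reaches $-1$, and the total local time is this first passage time \cite[Section 6.3]{BRR}. We apply that description at all levels simultaneously. The walk becomes a L\'evy process, the sum of two independent parts that come from the excursions above and below the level, and Kendall's identity for first passage times separates the two parts. The new observation concerns what happens when the level moves. The Laplace exponent of each part solves a Burgers equation, and this equation is the Laplace transform of the backward equation of a Langevin process, that is, of the integral of a stable process. As in \cite[Section 3.2]{BRR}, a Doob transform and time reversal then take care of the conditioning on terminal values.

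We obtain three results. First, Theorem \ref{T:RK} identifies $L$, for every $\alpha\in(1,2]$ and without conditioning on the mass, in terms of two Langevin processes conditioned to reach $0$ with zero velocity. In particular $(L,\dot L)$ is Markovian. Second, Theorem \ref{T:J} deals with trees of unit mass. If $q$ denotes the inverse of the distribution function of $\Oc$, then:
\begin{itemize}
\item the process $\bA_t=\frac12L(q(t))^2$, $0<t<1$, is a Langevin excursion, with explicit distribution;
\item the rank $q^{-1}(0)$ of the root is uniform on $(0,1)$ and independent of $\bA$;
\item these two objects determine $\Oc$.
\end{itemize}
Third, Theorem \ref{T:CM} proves \eqref{E:conj} and identifies $G$.

The setting of \cite{BRR} differs from ours, so we borrow its scheme but none of its statements. For L\'evy trees, the branching structure of level sets appears in \cite{BLL,RRO1,RRO2}. The separation of upper and lower excursions was used in \cite{LG}, through the excursion theory of \cite{ALG}, and for $\alpha=2$ our harmonic function $h$ is implicit in the drift found in \cite{LGP}. Integrated Brownian motion kept positive has been studied in \cite{McK,GJW,BDW}. The proofs below do not rely on these works.

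Section \ref{S:nut} recalls the few facts about labelled stable trees that are needed, and Section \ref{S:back} gathers background on stable and Langevin processes. The connection between level sets and the Langevin process is made in Section \ref{S:level}. Section \ref{S:RK} is devoted to the Ray--Knight theorem, and Section \ref{S:mass} to trees of unit mass.

\section{Labelled stable trees in a nutshell}\label{S:nut}

We fix $\alpha\in(1,2]$ and set
$$\beta=(\alpha+1)/2\in(1,3/2].$$
Let $\N_x$ be the excursion measure of the L\'evy snake with branching mechanism $\lambda\mapsto\lambda^\alpha$, whose spatial motion is Brownian motion with generator $\dd^2/\dd x^2$ started from $x$; see \cite[Chapter 4]{DLG} and \cite{DLG2}. Under $\N_x$ we have a compact real tree, a mass measure with total mass $\sigma\in(0,\infty)$, and a continuous label function. The occupation measure $\Oc$ is the image of the mass measure by the labels. It has compact support.

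One has $\N_x(1-\e^{-c\sigma})=c^{1/\alpha}$ for $c\ge0$, and more precisely
\begin{equation}\label{E:dis}
\N_0=\int_0^\infty\frac{\dd v}{c_\alpha v^{1+1/\alpha}}\,\N_0^{(v)},\qquad c_\alpha=\alpha\Gamma(1-1/\alpha).
\end{equation}
The probability measure $\N_0^{(v)}$ is carried by $\{\sigma=v\}$. It is obtained from $\N_0^{(1)}$ by multiplying masses by $v$ and labels by $v^{(\alpha-1)/(2\alpha)}$. For $\alpha=2$, the measure $\Oc$ under $\N_0^{(1)}$ is the ISE of \cite{Al} dilated by $2^{1/4}$.

For $b>0$, we write $\mathbb P_b$ for the law of the sum of the occupation measures of the atoms of a Poisson measure with intensity $b\N_0$. This sum, still denoted by $\Oc$, is the total occupation measure of super-Brownian motion started from $b\delta_0$.

Under $\N_x$ with $x>x_0$, we can prune the tree at the first hitting line of the level $x_0$. Let $\Oc_{x_0}$ be the occupation measure of the pruned tree, and $\mathcal Z_{x_0}$ the mass of the exit measure from $(x_0,\infty)$. By a \emph{test function} we mean a bounded continuous function $V:\R\to[0,\infty)$. We use the classical connection \cite{Dy1,Dy2} with the equation
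\begin{equation}\label{E:ode}
\varphi''=\varphi^\alpha-V,
\end{equation}
in the following form.
\begin{itemize}
\item[(a)] The function $\varphi(x)=\N_x(1-\e^{-\langle\Oc,V\rangle})$ is a bounded $\mathcal C^2$ solution of \eqref{E:ode} on $\R$.
\item[(b)] For $\lambda\ge0$, the function
$$\varphi^V_{x_0,\lambda}(x)=\N_x\big(1-\exp(-\lambda\mathcal Z_{x_0}-\langle\Oc_{x_0},V\rangle)\big)$$
is a $\mathcal C^2$ solution of \eqref{E:ode} on $(x_0,\infty)$. It is bounded by $\lambda+\|V\|_\infty^{1/\alpha}$ and tends to $\lambda$ at $x_0$.
\end{itemize}

The function in (b) is $\mathcal C^2$ up to the boundary, by \eqref{E:ode}. It is the only bounded nonnegative solution on $[x_0,\infty)$ with boundary value $\lambda$. Indeed, the positive part of the difference of two such solutions is convex, bounded and zero at $x_0$, so it vanishes. Define
$$\Phi_V(x_0,\lambda)=-(\varphi^V_{x_0,\lambda})'(x_0).$$
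By uniqueness, every bounded nonnegative solution on a right half-line satisfies
\begin{equation}\label{E:flow}
\varphi'(x)=-\Phi_V(x,\varphi(x)).
\end{equation}

When $V$ is a constant $c\ge0$, the bounded solution is the one that converges monotonically to $c^{1/\alpha}$. The first integral of \eqref{E:ode} then gives
\begin{equation}\label{E:Phic}
\Phi_c(\lambda)=\operatorname{sgn}(\lambda-c^{1/\alpha})\Big(2\int_{c^{1/\alpha}}^\lambda(s^\alpha-c)\,\dd s\Big)^{1/2}.
\end{equation}
In particular,
$$\Phi(\lambda):=\Phi_0(\lambda)=\beta^{-1/2}\lambda^\beta\qquad\text{and}\qquad\Phi_c(0)=-(\alpha/\beta)^{1/2}c^{\beta/\alpha}.$$

\section{Some background on stable and Langevin processes}\label{S:back}

Two stable processes play a role. The first has index $\beta$ and encodes level sets. The second has index $\alpha$ and drives the Langevin process. The letter $C$ denotes finite constants that may change from line to line.

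\subsection{Killed stable processes and first passage times}

Let $(X_\ell)_{\ell\ge0}$ be the stable process with no negative jumps such that $E(\e^{-\lambda X_\ell})=\e^{\ell\Phi(\lambda)}$. Write $\Pi$ for its L\'evy measure and $p_\ell$ for the density of $X_\ell$. This density is smooth, positive and unimodal (see \cite{Sato}), and
\begin{equation}\label{E:p}
p_\ell(y)=\ell^{-1/\beta}p_1(y\ell^{-1/\beta}),\qquad p_1(y)\le C\min\big((1+|y|)^{-1-\beta},\e^y\big).
\end{equation}
Scaling, unimodality and positivity yield a constant $C_0$ such that
\begin{equation}\label{E:uni}
\sup_{y'\le y}p_\ell(y')\le C_0\,p_\ell(y)\qquad\text{for all }\ell>0\text{ and }y\le0.
\end{equation}

Let $\mathcal M$ be the set of finite measures $m$ on $[0,\infty)$ with $m\le\Pi$ on $(0,\infty)$. For $m\in\mathcal M$ with total mass $|m|$, set
$$\Psi_m(\lambda)=\Phi(\lambda)-\int\e^{-\lambda w}m(\dd w),\qquad
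p^m_\ell(y)=\frac1{2\pi}\int_\R\e^{\lambda y+\ell\Psi_m(\lambda)}\dd\theta,$$
where $\lambda=1+i\theta$ in the last integral. This integral converges faster than any power, because $\Re\Phi(1+i\theta)\sim\beta^{-1/2}\cos(\pi\beta/2)|\theta|^\beta$ and $\cos(\pi\beta/2)<0$.

\begin{lemma}\label{L:kill}
Let $m\in\mathcal M$.
\begin{itemize}
\item[(i)] The continuous function $p^m_\ell$ has Laplace transform $\e^{\ell\Psi_m}$. Moreover $0\le p^m_\ell\le p_\ell$ and
$$p_\ell(y)-p^m_\ell(y)\le(\e^{\ell|m|}-1)\sup_{y'\le y}p_\ell(y').$$
\item[(ii)] The convex function $\Psi_m$ has a unique zero $\lambda_m$ in $[0,\infty)$. For every $b>0$,
$$\e^{-b\lambda_m}=b\int_0^\infty p^m_\ell(-b)\frac{\dd\ell}\ell,\qquad\text{and}\qquad\lambda_m=\int_0^\infty\big(p_\ell(0)-p^m_\ell(0)\big)\frac{\dd\ell}\ell.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $X=X'+X''$, where $X''$ is a compound Poisson process whose L\'evy measure is the restriction of $m$ to $(0,\infty)$, and $X'$ is an independent L\'evy process with no negative jumps. Then $\Psi_m$ is the Laplace exponent of $X'$ killed at rate $|m|$. By Fourier inversion, $p^m_\ell\ge0$ is the density of the killed process at time $\ell$. Comparing Laplace transforms, we find
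$$p_\ell=p^m_\ell+\sum_{n\ge1}\frac{\ell^n}{n!}\,p^m_\ell*m^{*n}.$$
Both bounds follow, since $m$ is carried by $[0,\infty)$.

(ii) If $m\neq0$, then $\Psi_m$ is convex, negative at $0$ and tends to $\infty$, so it has a unique zero. If $m=0$, the zero is $\lambda_0=0$. Let $T_b$ be the first passage time of $X'$ at $-b$. By \cite[Theorem VII.1]{Be}, we have $E(\e^{-|m|T_b};T_b<\infty)=\e^{-b\lambda_m}$. Kendall's identity \cite[Corollary VII.3]{Be} states that
$$\ell\,P(T_b\in\dd\ell)\,\dd b=b\,P(-X'_\ell\in\dd b)\,\dd\ell.$$
This proves the first formula for almost every $b$. It extends to every $b>0$ by continuity, since $\ell^{-1}p^m_\ell(-b)\le C(\ell^{1/\beta}+b)^{-1-\beta}$.

Subtracting this formula from the same one for $m=0$, we get
$$\frac{1-\e^{-b\lambda_m}}b=\int_0^\infty\big(p_\ell(-b)-p^m_\ell(-b)\big)\frac{\dd\ell}\ell.$$
By (i), the difference in the integrand is at most $C\min(1,\ell)\ell^{-1/\beta}$. As $\beta>1$, we may let $b\to0$ by dominated convergence.
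\end{proof}

\subsection{The Langevin process}

Let $Y$ be the stable process with no positive jumps such that $E(\e^{\lambda(Y_t-Y_0)})=\e^{t\lambda^\alpha}$, and let $\mathcal A$ be its generator. For $\alpha=2$, it is Brownian motion multiplied by $\sqrt2$. The Langevin process started from $z=(a,y)$ is
$$Z_t=(A_t,Y_t),\qquad Y_0=y,\qquad A_t=a+\int_0^tY_s\,\dd s.$$
We write $P_z$ for its law and $(\mathcal F_t)$ for its filtration. The velocity $Y$ is the right derivative of the position $A$, so a path is determined by $A$ alone.

We shall use the notation
$$D=(0,\infty)\times\R,\qquad\check z=(a,-y),\qquad\delta_rz=(r^{\alpha+1}a,ry).$$
\emph{Whenever $z=(a,y)\in D$, the letter $\ell$ stands for $\sqrt{2a}$.} For $z\in D$ and $0<\epsilon<\ell$, we set
$$\tau=\inf\{t:A_t=0\},\qquad\tau_\epsilon=\inf\{t:\sqrt{2A_t}=\epsilon\}.$$
Note that $Y_{\tau_\epsilon}\le Y_{\tau_\epsilon-}\le0$.

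Under $P_z$, the process $(\delta_rZ_{t/r^\alpha})_{t\ge0}$ has law $P_{\delta_rz}$. The characteristic function of $Z_1$ has modulus $\exp(-|\cos(\pi\alpha/2)|\int_0^1|\theta_1s+\theta_2|^\alpha\dd s)$, which is integrable. Hence $Z_t$ has a density bounded by $Ct^{-1-2/\alpha}$.

\begin{lemma}\label{L:lan}
\begin{itemize}
\item[(i)] Pick $z$ according to Lebesgue measure on $\R^2$, and run independent processes $Z^+$ and $Z^-$ with laws $P_z$ and $P_{\check z}$. Set $A_t=A^+_t$ and $A_{-t}=A^-_t$ for $t\ge0$. The $\sigma$-finite law of $(A_t)_{t\in\R}$ is invariant under time shifts.
\item[(ii)] For $z\in D$, we have $\tau<\infty$ and $Y_{\tau-}<0$, $P_z$-a.s.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The right derivative of $A$ is a two-sided L\'evy process whose value at time $0$ is distributed according to Lebesgue measure. It is stationary by duality \cite[Section II.1]{Be}. Given this derivative, $A_0$ is distributed according to Lebesgue measure, and so is $A_t$ for each $t$.

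(ii) The event $\{\liminf_{t\to\infty}t^{-1-1/\alpha}A_t\le-1\}$ has positive probability by scaling. It is a tail event for the increments of $Y$, so it is almost sure. Therefore $\tau<\infty$, and clearly $Y_{\tau-}\le0$.

Consider the box $K_r=\delta_r([-1,1]^2)$ for $r\le1$. By scaling, once $Z$ has entered $K_r$, it stays in $K_{Cr}$ during a time $r^\alpha$ with probability at least $1/2$. The probability that $Z$ visits $K_r$ during a fixed interval $[s,t]\subset(0,\infty)$ is thus at most
$$2r^{-\alpha}\int_s^{t+1}P_z(Z_{t'}\in K_{Cr})\,\dd t'=O(r^{-\alpha}r^{\alpha+2}).$$
Letting $r\to0$ rules out $Z_{\tau-}=(0,0)$.
\end{proof}

We finally describe the time change. Let $A$ be a positive continuous function on a bounded interval $J$ that contains $0$. Set
$$\xi_t=\int_0^t\frac{\dd s}{\sqrt{2A_s}},\qquad t\in J,$$
and let $\Oc[A]$ be the image of Lebesgue measure on $J$ by $\xi$. This measure has a density $L$. If $A$ has right derivative $Y$, then $L$ has a right derivative $\dot L$, and
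\begin{equation}\label{E:tc}
L(\xi_t)=\sqrt{2A_t},\qquad\dot L(\xi_t)=Y_t.
\end{equation}
Conversely, $\xi$ is the inverse of $x\mapsto\int_0^xL$, so $A$ can be recovered from $\Oc[A]$.

\section{Excursions away from a moving level}\label{S:level}

\subsection{The branching mechanism of a level set}

The next statement has the following interpretation, which is not needed for the proofs. Indexed by local time, the excursions above the level $x$ form a Poisson process, and their boundary sizes are the jumps of $X$. If the tree is marked at rate $V$ with respect to its mass measure, then $m_x$ is the intensity of the boundary sizes of marked excursions.

\begin{proposition}\label{P:burgers}
Let $V$ be a test function and $C_V=-\Phi_{\|V\|_\infty}(0)$.
\begin{itemize}
\item[(i)] For every $x\in\R$, there is $m_x\in\mathcal M$ with $|m_x|\le C_V$ such that $\Phi_V(x,\lambda)=\Psi_{m_x}(\lambda)$ for all $\lambda>0$.
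\item[(ii)] Use this formula to extend $\Phi_V(x,\cdot)$ to $\{\Re\lambda>0\}$. Then $\Phi_V$ is continuously differentiable in $x$, and
\begin{equation}\label{E:burgers}
\partial_x\Phi_V-\Phi_V\,\partial_\lambda\Phi_V+\lambda^\alpha-V(x)=0.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) By fact (b) of Section \ref{S:nut},
$$\frac{\varphi^V_{x,\lambda}(x+\epsilon)-\varphi^0_{x,\lambda}(x+\epsilon)}\epsilon=\frac1\epsilon\,\N_{x+\epsilon}\Big(\e^{-\lambda\mathcal Z_x}\big(1-\e^{-\langle\Oc_x,V\rangle}\big)\Big).$$
The right-hand side is completely monotone in $\lambda$, and is bounded by $\epsilon^{-1}\varphi^{\|V\|_\infty}_{x,0}(x+\epsilon)$. Let $\epsilon\to0$. We see that $\Phi-\Phi_V(x,\cdot)$ is completely monotone on $(0,\infty)$ and bounded by $C_V$. It is thus the Laplace transform of a measure $m_x$ on $[0,\infty)$ with $|m_x|\le C_V$.

Next, $\Phi_V(x,\lambda)$ is the limit of $\epsilon^{-1}(\lambda-\varphi^V_{x,\lambda}(x+\epsilon))$, which has a completely monotone second derivative in $\lambda$, again by (b). This property is expressed by the signs of finite differences, so it passes to the limit. Since
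$$\partial_\lambda^2\Phi_V(x,\lambda)=\int_{(0,\infty)}w^2\e^{-\lambda w}(\Pi-m_x)(\dd w),$$
we conclude that $m_x\le\Pi$ on $(0,\infty)$.

(ii) Fix $\lambda>0$ and write $\varphi=\varphi^V_{x,\lambda}$. The quantities $\varphi'(x)$ and $\sup|\varphi''|$ are bounded uniformly in $x$. By (i), so are the first two derivatives of $\Phi_V(x,\cdot)$ near $\lambda$. Apply \eqref{E:flow} at $x$ and at $x+\epsilon$. Taylor's formula gives, uniformly in $x$,
\begin{align*}
\Phi_V(x+\epsilon,\lambda)-\Phi_V(x,\lambda)={}&-\big(\varphi'(x+\epsilon)-\varphi'(x)\big)\\
&-\partial_\lambda\Phi_V(x+\epsilon,\lambda)\big(\varphi(x+\epsilon)-\lambda\big)+O(\epsilon^2).
\end{align*}
In particular $\Phi_V(\cdot,\lambda)$ is Lipschitz continuous. The functions $\Phi-\Phi_V(x,\cdot)$ are holomorphic and uniformly bounded on $\{\Re\lambda>0\}$. By Vitali's theorem, $\Phi_V$ and $\partial_\lambda\Phi_V$ are therefore jointly continuous.

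Now divide the last display by $\epsilon$, and use $\varphi'(x)=-\Phi_V(x,\lambda)$ and $\varphi''(x)=\lambda^\alpha-V(x)$. We obtain \eqref{E:burgers} for the right derivative in $x$. This right derivative is continuous, hence it is a derivative. Once integrated in $x$, the equation extends to complex $\lambda$ by analytic continuation.
\end{proof}

For $x\in\R$ and $z=(a,y)\in D$, we now define
\begin{equation}\label{E:h}
H_V(x,z)=\frac{p^{m_x}_\ell(y)}\ell,\qquad h(z)=\frac{p_\ell(y)}\ell.
\end{equation}
Thus $h=H_0$ and $0\le H_V\le h$. We see from \eqref{E:p} that
\begin{equation}\label{E:hb}
h(z)\le C(\ell^{1/\beta}+|y|)^{-1-\beta},\qquad\lim_{z\to(0,y_0)}h(z)=0\quad\text{for }y_0<0.
\end{equation}
The factor $1/\ell$ in \eqref{E:h} is the one that appears in Kendall's identity. It is also exactly what is needed to turn \eqref{E:burgers} into a linear equation.

\begin{lemma}\label{L:mart}
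For $z\in D$ and $0<\epsilon<\ell$, the process
$$\exp\Big(-\int_0^tV(\xi_s)\dd s\Big)H_V(\xi_t,Z_t),$$
stopped at time $\tau_\epsilon$, is a bounded $P_z$-martingale.
\end{lemma}

\begin{proof}
View $H_V$ as a function of $(x,\ell,y)$. With $\lambda=1+i\theta$, we have
$$H_V=\frac1{2\pi}\int_\R\e^{\lambda y}\,\ell^{-1}\e^{\ell\Phi_V(x,\lambda)}\dd\theta.$$
The function $\Phi_V$ and its first derivatives grow at most polynomially in $\theta$, uniformly in $x$. We may therefore differentiate under the integral, and $H_V$ is $\mathcal C^1$ in $x$ and smooth in $(\ell,y)$.

Since $Y$ has no positive jumps, $\mathcal A\e^{\lambda y}=\lambda^\alpha\e^{\lambda y}$. By integration by parts, multiplication by $y$ corresponds to applying $-\partial_\lambda$ to the factor of $\e^{\lambda y}$. Moreover,
$$\partial_\lambda\partial_\ell\big(\ell^{-1}\e^{\ell\Phi_V}\big)=\partial_\ell\big(\e^{\ell\Phi_V}\partial_\lambda\Phi_V\big)=\e^{\ell\Phi_V}\,\Phi_V\,\partial_\lambda\Phi_V.$$
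It follows that
\begin{align*}
&\partial_xH_V+y\,\partial_\ell H_V+\ell\,(\mathcal AH_V-VH_V)\\
&\qquad=\frac1{2\pi}\int_\R\e^{\lambda y+\ell\Phi_V}\big(\partial_x\Phi_V-\Phi_V\,\partial_\lambda\Phi_V+\lambda^\alpha-V\big)\dd\theta=0.
\end{align*}
Along the path, $\ell_t=\sqrt{2A_t}$ satisfies $\dd\ell_t=Y_t\,\dd t/\ell_t$, and $\dd\xi_t=\dd t/\ell_t$. It\^o's formula now shows that the stopped process is a local martingale. It is bounded because $h$ is bounded on $\{\ell\ge\epsilon\}$.
\end{proof}

\subsection{Conditioning on the terminal velocity}

Lemma \ref{L:mart} with $V=0$ and Fatou's lemma show that $h(Z_t)\mathbf 1_{\{t<\tau\}}$ is a supermartingale. Let $P^h_z$ be the corresponding Doob transform \cite[Section 62]{Sh}. It is the law of a strong Markov process in $D$ with lifetime $\zeta$ such that, for every stopping time $S$ and every $\Lambda\in\mathcal F_S$,
\begin{equation}\label{E:doob}
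h(z)P^h_z(\Lambda,\,S<\zeta)=E_z\big(h(Z_S);\,\Lambda,\,S<\tau\big).
\end{equation}

Taking $S=\tau_\epsilon$ and using Lemmas \ref{L:lan}(ii) and \ref{L:mart}, we get $P^h_z(\tau_\epsilon<\zeta)=1$. Since $A$ is continuous and positive before $\zeta$, this gives $\zeta=\lim_{\epsilon\to0}\tau_\epsilon$, $P^h_z$-a.s. On $\mathcal F_{\tau_\epsilon}$, the density of $P^h_z$ with respect to $P_z$ is proportional to $p_1(\epsilon^{-1/\beta}Y_{\tau_\epsilon})$. In this sense, $P^h_z$ is the Langevin process conditioned to reach $0$ with zero velocity.

\begin{proposition}\label{P:FK}
For every $z\in D$ and every test function $V$,
\begin{equation}\label{E:FK}
h(z)\,E^h_z\Big(\exp\Big(-\int_0^\zeta V(\xi_t)\dd t\Big)\Big)=H_V(0,z).
\end{equation}
Furthermore, $\zeta<\infty$ and $\lim_{t\uparrow\zeta}Z_t=(0,0)$, $P^h_z$-a.s.
\end{proposition}

\begin{proof}
Optional stopping and \eqref{E:doob} give
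$$H_V(0,z)=h(z)\,E^h_z\Big(\exp\Big(-\int_0^{\tau_\epsilon}V(\xi_t)\dd t\Big)\frac{H_V(\xi_{\tau_\epsilon},Z_{\tau_\epsilon})}{h(Z_{\tau_\epsilon})}\Big).$$
Recall that $Y_{\tau_\epsilon}\le0$. By Lemma \ref{L:kill}(i) and \eqref{E:uni}, the ratio above lies between $1-C_0(\e^{\epsilon C_V}-1)$ and $1$. Letting $\epsilon\to0$ proves \eqref{E:FK}.

Take for $V$ a constant $c$ and let $c\to0$. Then $C_V\to0$, so $H_c(0,z)\to h(z)$ by Lemma \ref{L:kill}(i). Hence $\zeta<\infty$ a.s.

Under $P^h_z$, the process $\mathbf 1_{\{t<\zeta\}}/h(Z_t)$ is a nonnegative right-continuous supermartingale, so it has a left limit at $\zeta$. By \eqref{E:hb} and Lemma \ref{L:lan}(ii),
$$h(z)\,E^h_z\big(1\wedge h(Z_{\tau_\epsilon})^{-1}\big)=E_z\big(h(Z_{\tau_\epsilon})\wedge1\big)\longrightarrow0\qquad\text{as }\epsilon\to0.$$
The left limit is thus $0$, that is, $h(Z_t)\to\infty$ as $t\uparrow\zeta$. The bound in \eqref{E:hb} then forces $Z_t\to(0,0)$.
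\end{proof}

\section{A Ray--Knight theorem}\label{S:RK}

We now put the two sides of the level $0$ together. Given $(a,y)\in D$ and $b\ge0$, run independent processes $Z^+$ and $Z^-$ with laws $P^h_{(a,y)}$ and $P^h_{(a,-b-y)}$. Glue them back to back, by setting
$$A_t=A^+_t\quad\text{for }0\le t<\zeta^+,\qquad A_{-t}=A^-_t\quad\text{for }0\le t<\zeta^-.$$

\begin{theorem}\label{T:RK}
\begin{itemize}
\item[(i)] Let $b>0$. Then $b\,h(a,y)h(a,-b-y)\,\dd a\,\dd y$ is a probability measure on $D$. If $(a,y)$ has this law, then $\Oc[A]$ is distributed as $\Oc$ under $\mathbb P_b$.
\item[(ii)] Let $b=0$. If $(a,y)$ is picked according to $h(a,y)h(a,-y)\,\dd a\,\dd y$, then $\Oc[A]$ is distributed as $\Oc$ under $\N_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $V$ be a test function with $\inf V>0$, and set $V^-(x)=V(-x)$. Let $m^+$ and $m^-$ be the measures that Proposition \ref{P:burgers} associates with $V$ and $V^-$ at the level $0$. Their average $m=(m^++m^-)/2$ belongs to $\mathcal M$, and $\Psi_{m^+}+\Psi_{m^-}=2\Psi_m$. In particular $p^{m^+}_\ell*p^{m^-}_\ell=p^m_{2\ell}$.

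Consider $\varphi(x)=\N_x(1-\e^{-\langle\Oc,V\rangle})$, and note that $\varphi(0)\ge(\inf V)^{1/\alpha}>0$. Applying \eqref{E:flow} to $\varphi$ and to its reflection, we get
$$\varphi'(0)=-\Psi_{m^+}(\varphi(0))=\Psi_{m^-}(\varphi(0)).$$
Therefore
\begin{equation}\label{E:root}
\varphi(0)=\lambda_m.
\end{equation}
This identity expresses the branching structure of the level set. Indeed, it says that $\mathbb E_b(\e^{-\langle\Oc,V\rangle})=\e^{-b\lambda_m}$ is the probability that the L\'evy process with exponent $\Psi_{m^+}+\Psi_{m^-}$ reaches $-b$ before being killed.

(i) For given $(a,y)$, Proposition \ref{P:FK} shows that
\begin{equation}\label{E:two}
h(a,y)h(a,-b-y)\,E\big(\e^{-\langle\Oc[A],V\rangle}\big)=\ell^{-2}p^{m^+}_\ell(y)\,p^{m^-}_\ell(-b-y).
\end{equation}
Integrate with respect to $b\,\dd a\,\dd y=b\,\ell\,\dd\ell\,\dd y$. By Lemma \ref{L:kill}(ii) and \eqref{E:root}, the result is
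$$b\int_0^\infty p^m_{2\ell}(-b)\frac{\dd\ell}\ell=\e^{-b\lambda_m}=\mathbb E_b\big(\e^{-\langle\Oc,V\rangle}\big).$$
The same computation with $m^\pm=0$ shows that the initial measure has mass $1$. The Laplace functionals at test functions with $\inf V>0$ determine the law of a random finite measure, so (i) is proved.

(ii) In the same way, by \eqref{E:two} with $b=0$, the integral of $1-\e^{-\langle\Oc[A],V\rangle}$ equals
$$\int_0^\infty\big(p_{2\ell}(0)-p^m_{2\ell}(0)\big)\frac{\dd\ell}\ell=\lambda_m=\N_0\big(1-\e^{-\langle\Oc,V\rangle}\big).$$
For an arbitrary test function $V$, apply this to $V+2$ and to $V+1$ and subtract. We find that the two laws, once weighted by $\e^{-\sigma}(1-\e^{-\sigma})$, are finite measures with the same Laplace functional. The weight is positive, so the two laws coincide.
\end{proof}

Recall that $\Oc$ has compact support under $\N_0$. The same holds under $\mathbb P_b$, by the compact range property of super-Brownian motion with stable branching \cite{Dy1}. We can then read off the following from \eqref{E:tc} and Proposition \ref{P:FK}.

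\begin{corollary}\label{C:RK}
Under $\N_0$ or $\mathbb P_b$, the measure $\Oc$ has a continuous density $L$, which is positive exactly on a bounded interval $(x_-,x_+)$. It has an rcll right derivative $\dot L$ with no positive jumps, which tends to $0$ at $x_-$ and at $x_+$. The process $(L(x),\dot L(x))_{x\ge0}$ is a time-homogeneous Markov process absorbed at $(0,0)$, obtained from $P^h$ by the time change \eqref{E:tc}. Given its initial value, it is independent of $(L(x))_{x\le0}$.
\end{corollary}

For $\alpha=2$, the Doob transform adds the drift $2\partial_y\log h$ to $Y$. After the time change, this gives
$$\dd\dot L=\sqrt{2L}\,\dd B+2L\,\frac{p_L'(\dot L)}{p_L(\dot L)}\,\dd x,$$
which is the equation of \cite{LGP} in our normalization.

\section{Trees of unit mass}\label{S:mass}

\subsection{Conditioning on the lifetime}

Under the time change \eqref{E:tc}, masses become durations. To condition on the total mass, we thus need a good version of the density of $\zeta$.

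\begin{lemma}\label{L:k}
There is a $\mathcal C^\infty$ function $(t,z)\mapsto k_t(z)\ge0$ on $\R\times D$, vanishing for $t\le0$, such that $h(z)P^h_z(\zeta\in\dd t)=k_t(z)\,\dd t$ for every $z\in D$. It is characterized by
\begin{equation}\label{E:k}
\int_0^\infty\!\!\int_\R\e^{-ct-\lambda y}\,k_t(\ell^2/2,y)\,\dd y\,\dd t=\ell^{-1}\e^{\ell\Phi_c(\lambda)},\qquad c,\lambda>0,
\end{equation}
with $\Phi_c$ given by \eqref{E:Phic}. For all $r,s,t>0$ and $z\in D$,
\begin{equation}\label{E:exit}
k_{r^\alpha t}(\delta_rz)=r^{-\alpha-\beta-1}k_t(z),\qquad k_{t+s}(z)=E_z\big(k_s(Z_t);\,t<\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
Consider the probability measures on $\R\times\R_+$ defined by
$$\nu_\ell(\dd y,\dd t)=p_\ell(y)\,\dd y\;P^h_{(\ell^2/2,y)}(\zeta\in\dd t).$$
By \eqref{E:FK} with $V=c$, the Laplace transform of $\nu_\ell$ is $\e^{\ell\Phi_c(\lambda)}$. These measures thus form a convolution semigroup. Since $\Phi_{r^\alpha c}(r\lambda)=r^\beta\Phi_c(\lambda)$, the measure $\nu_{r^\beta\ell}$ is the image of $\nu_\ell$ by $(y,t)\mapsto(ry,r^\alpha t)$. Its Fourier transform can therefore be written $\e^{-\ell\Theta(\theta,\omega)}$, where $\Theta$ is continuous and
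$$\Theta(r\theta,r^\alpha\omega)=r^\beta\Theta(\theta,\omega).$$

The set $\{\Re\Theta=0\}$ is a subgroup of $\R^2$, invariant under these dilations. It meets the axes only at the origin, because the marginals of $\nu_\ell$ are non-degenerate stable laws, with indices $\beta$ and $\beta/\alpha<1$. If this subgroup contained a point $(\theta,\omega)$ with $\omega\neq0$, it would also contain
$$(2\theta,2^\alpha\omega)-2(\theta,\omega)=(0,(2^\alpha-2)\omega),$$
which is impossible. So the subgroup is trivial. By homogeneity, both $\Re\Theta$ and $|\Theta|$ are comparable to $|\theta|^\beta+|\omega|^{\beta/\alpha}$.

Fourier inversion now shows that $\nu_\ell$ has a bounded density, which is jointly smooth in $(\ell,y,t)$. We denote it by $\ell\,k_t(\ell^2/2,y)$. This gives \eqref{E:k} and the scaling relation. For fixed $\ell$ and $c$, the functions $\int\e^{-ct}k_t(z)\dd t$ and $H_c(0,z)$ are continuous in $y$ and equal almost everywhere. They are thus equal everywhere, and $k_\cdot(z)/h(z)$ is the density of $\zeta$ for every $z$.

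It remains to prove the last identity. For fixed $z$ and $t$, it holds for almost every $s>0$, by the Markov property and \eqref{E:doob}. Next,
$$\int_0^\infty\e^{-s}\int_Dk_s(z)\,\dd z\,\dd s=\int_0^\infty\e^{\ell\Phi_1(0)}\dd\ell<\infty,$$
so by scaling $\int_Dk_s(z)\dd z=Cs^{(1-\beta)/\alpha}$ for every $s>0$. The bound on the density of $Z_t$ yields
$$k_{t+s}(z)\le Ct^{-1-2/\alpha}s^{(1-\beta)/\alpha}$$
for almost every $s$, and then for every $s$ by continuity. Hence $k$ is bounded on $[s_0,\infty)\times D$ for each $s_0>0$. Both sides of the identity are therefore continuous in $s$, and it holds for all $s>0$.
\end{proof}

By \eqref{E:exit}, the process $k_{v-t}(Z_t)\mathbf 1_{\{t<\tau\}}$, $0\le t<v$, is a $P_z$-martingale. There is thus a finite measure $Q^v_z$ on paths indexed by $[0,v)$, with total mass $k_v(z)$, such that
\begin{equation}\label{E:Q}
Q^v_z=k_{v-t}(Z_t)\mathbf 1_{\{t<\tau\}}\cdot P_z\qquad\text{on }\mathcal F_t,\text{ for every }t<v.
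\end{equation}
From \eqref{E:doob} and the Markov property, we get the disintegration with respect to the lifetime,
\begin{equation}\label{E:disQ}
h(z)P^h_z=\int_0^\infty Q^v_z\,\dd v.
\end{equation}

\subsection{An analog of Jeulin's identity}

The path properties of $L$ stated in Corollary \ref{C:RK} are invariant under scaling, so they also hold under $\N_0^{(1)}$. Let $q:(0,\sigma)\to(x_-,x_+)$ be the inverse of $x\mapsto\int_{-\infty}^xL$, and set
$$\bA_t=\tfrac12L(q(t))^2,\qquad\mathbf Z_t=\big(\bA_t,\dot L(q(t))\big),\qquad U=\int_{-\infty}^0L.$$
The second coordinate of $\mathbf Z$ is the right derivative of $\bA$, and $\mathbf Z_t\to(0,0)$ at both ends of $(0,\sigma)$. The pair $(U,\bA)$ determines $\Oc$, since
\begin{equation}\label{E:inv}
q(t)=\int_U^t\frac{\dd s}{\sqrt{2\bA_s}}\qquad\text{and}\qquad L(q(t))=\sqrt{2\bA_t}.
\end{equation}

\begin{theorem}\label{T:J}
Under $\N_0^{(1)}$, the variable $U$ is uniform on $(0,1)$ and independent of $\bA$. For all $0<s<t<1$ and every measurable functional $F\ge0$,
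\begin{equation}\label{E:J}
\begin{split}
&\N_0^{(1)}\big(F(\bA_{s+r},\,0\le r\le t-s)\big)\\
&\quad=c_\alpha\int_D\dd z\;k_s(\check z)\,E_z\big(F(A_r,\,0\le r\le t-s)\,k_{1-t}(Z_{t-s});\ t-s<\tau\big).
\end{split}
\end{equation}
\end{theorem}

Formula \eqref{E:J} has the same structure as the classical description of the normalized Brownian excursion, with the Langevin process in place of Brownian motion and $k$ in place of the density of the hitting time of $0$. We call $\bA$ the \emph{Langevin excursion}.

\begin{proof}
For $0<u<v$, let $\mathbf M_{u,v}$ be the measure on paths indexed by $(0,v)$ obtained from
$$\int_D\dd z\;Q^u_{\check z}\otimes Q^{v-u}_z$$
by gluing the two paths back to back at time $u$. Set $\mathbf M_v=\int_0^v\dd u\,\delta_u\otimes\mathbf M_{u,v}$, where $\delta_u$ is here the Dirac mass at $u$.

In Theorem \ref{T:RK}(ii), we have $U=\zeta^-$, $\sigma=\zeta^-+\zeta^+$ and $\bA_t=A_{t-U}$. By \eqref{E:disQ}, the law of $(U,\bA)$ under $\N_0$ is thus $\int_0^\infty\mathbf M_v\,\dd v$. Comparing with \eqref{E:dis}, we get for almost every $v$ that
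\begin{equation}\label{E:Mv}
\mathbf M_v=c_\alpha^{-1}v^{-1-1/\alpha}\,\N_0^{(v)}\big((U,\bA)\in\cdot\,\big).
\end{equation}

Consider the dilation that multiplies times by $r^\alpha$ and the values of $\bA$ by $r^{\alpha+1}$. It maps each side of \eqref{E:Mv} to $r^{\alpha+1}$ times the same expression with $r^\alpha v$ in place of $v$. For the right-hand side, this is the scaling property of $\N_0^{(v)}$. For the left-hand side, it follows from \eqref{E:exit}: the factors $\dd u$, $\dd z$ and the two functions $k$ contribute the exponent
$$\alpha+(\alpha+2)-2(\alpha+\beta+1)=-(\alpha+1).$$
As a consequence, \eqref{E:Mv} holds for every $v$, and in particular for $v=1$.

Now take $0<s<u<t<1$, and look at the restriction of the path to $[s,t]$ under $\mathbf M_{u,1}$. By \eqref{E:Q}, it is distributed as the restriction to $[s-u,t-u]$ of the two-sided process of Lemma \ref{L:lan}(i), weighted by
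$$k_s(\check Z_{s-u})\;\mathbf 1_{\{A>0\text{ on }[s-u,\,t-u]\}}\;k_{1-t}(Z_{t-u}).$$
By shift invariance, the $\mathbf M_{u,1}$-integral of $F$ equals the right-hand side of \eqref{E:J} without the factor $c_\alpha$.

This expression does not involve $u$. For any $u,u'\in(0,1)$, the measures $\mathbf M_{u,1}$ and $\mathbf M_{u',1}$ thus agree on every interval $[s,t]$ whose interior contains $u$ and $u'$, so they are equal. By \eqref{E:Mv} with $v=1$, the variable $U$ is uniform and independent of $\bA$, and the law of $\bA$ is $c_\alpha\mathbf M_{u,1}$ for every $u$. Choosing $u\in(s,t)$ gives \eqref{E:J}.
\end{proof}

We record two consequences. The first one involves no special function.

\begin{corollary}
The following hold under $\N_0^{(1)}$.
\begin{itemize}
\item[(i)] Let $0<s<t<1$. Given the values of $\bA$ outside $(s,t)$, its restriction to $[s,t]$ is a bridge of the Langevin process from $\mathbf Z_s$ to $\mathbf Z_t$, conditioned to stay positive.
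\item[(ii)] The width of the support and the maximal local time are
$$x_+-x_-=\int_0^1\frac{\dd t}{\sqrt{2\bA_t}}\qquad\text{and}\qquad\max L=\sqrt{2\max\bA}.$$
\end{itemize}
\end{corollary}

\begin{proof}
Apply \eqref{E:J} on a larger interval $[s',t']$. The weight is the product of the indicator of positivity and of functions of the states at times $s'$ and $t'$. The Markov property of the Langevin process then gives (i), after letting $s'\to0$ and $t'\to1$. Assertion (ii) follows from \eqref{E:inv}.
\end{proof}

\begin{remark}
Here is an independent check of \eqref{E:k}. For $\alpha=2$, we have
$$\Phi_c(\lambda)=\sqrt{2/3}\,(\lambda-\sqrt c)\sqrt{\lambda+2\sqrt c}.$$
Differentiating twice in $\lambda$ and inverting the Laplace transform, one finds that the L\'evy measure of $(\nu_\ell)$ has a density proportional to $y^{1/2}t^{-5/2}\e^{-y^2/t}$ on $(0,\infty)^2$. The same function is obtained, after normalization, by letting the terminal velocity tend to $0$ in McKean's formula \cite{McK} for the joint law of the first return time to $0$ and the velocity at that time, when the process starts from $(0,y)$.
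\end{remark}

\subsection{The stochastic differential equation for ISE}

We finally specialize to $\alpha=2$ and establish the conjecture of Chapuy and Marckert. In this case $Y$ is continuous, so $L$ is of class $\mathcal C^1$.

\begin{theorem}\label{T:CM}
Let $\alpha=2$. Then $k_t(z)>0$ for all $t>0$ and $z\in D$, so that
$$G(y,\ell,s)=2\ell\,\partial_y\log k_{1-s}(\ell^2/2,y)$$
is a $\mathcal C^\infty$ function on $\R\times(0,\infty)\times(0,1)$. Under $\N_0^{(1)}$, on a possibly enlarged probability space, there is a standard Brownian motion $B$, independent of $(L(x))_{x\le0}$, such that
$$\dd\dot L(x)=\sqrt{2L(x)}\,\dd B_x+G\Big(\dot L(x),L(x),\int_{-\infty}^xL\Big)\dd x,\qquad0\le x<x_+.$$
\end{theorem}

\begin{proof}
The function $k_{t/2}$ is continuous and not identically zero, so it is positive on a neighborhood of some $z'\in D$. There is a smooth positive function on $[0,t/2]$ whose position and velocity are given by $z$ at time $0$ and by $z'$ at time $t/2$. Wiener measure has full support, so with positive $P_z$-probability, $\tau>t/2$ and $Z_{t/2}$ lies in that neighborhood. Then \eqref{E:exit} shows that $k_t(z)>0$.

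We next use \eqref{E:Mv} with $v=1$. Condition on $(L(x))_{x\le0}$, which determines $U$ and $z=\mathbf Z_U$. Then the process $Z_t=\mathbf Z_{U+t}$, $0\le t<1-U$, has the law $Q^{1-U}_z/k_{1-U}(z)$.

Apply Girsanov's theorem to the density \eqref{E:Q}, up to the times $t\wedge\tau_\epsilon$ with $t<1-U$. Since $A$ stays positive on $[0,1-U)$ and $\langle Y\rangle_t=2t$, we obtain
$$\dd Y_t=\sqrt2\,\dd W_t+2\,\partial_y\log k_{1-U-t}(Z_t)\,\dd t,\qquad0\le t<1-U,$$
where $W$ is a standard Brownian motion under the conditional law.

For $0\le x<x_+$, set
$$t(x)=\int_0^xL\qquad\text{and}\qquad B_x=\int_0^{t(x)}(2A_s)^{-1/4}\,\dd W_s.$$
The time $t(x)$ is the first time at which $\xi$ reaches $x$. Hence $B$ is a continuous local martingale on $[0,x_+)$ with quadratic variation $\xi_{t(x)}=x$. By L\'evy's theorem, it extends beyond $x_+$ to a Brownian motion under the conditional law, which is therefore independent of $(L(x))_{x\le0}$. It only remains to substitute
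$$Y_{t(x)}=\dot L(x),\qquad\dd t(x)=L(x)\,\dd x,\qquad U+t(x)=\int_{-\infty}^xL.\qedhere$$
\end{proof}

We end with a comparison. In Jeulin's identity, the height increases along every branch, and the profile is a time change of an excursion of the driving process itself. Labels can cross a level in both directions. The level set is then a branching tree, as in \cite{BRR}, and the profile is related to an excursion of the \emph{integral} of the driving process.

Two questions are not addressed here. One is the extension to branching mechanisms that are not stable. The other is the convergence of conditioned bridges or integrated random walks, such as those of \cite{BDW}, to the law \eqref{E:J}.

\section*{Index of main notation}

\begin{tabular}{p{0.22\textwidth}p{0.72\textwidth}}
$\alpha$, $\beta$ & Index of the tree, and $\beta=(\alpha+1)/2$\\
$\N_x$, $\N_0^{(v)}$, $\mathbb P_b$ & Excursion measure, its version with mass $v$, and law of the forest with initial mass $b$\\
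$\Oc$, $L$, $\dot L$ & Occupation measure, local time, and its right derivative\\
$\Phi_V$, $\Phi_c$, $\Phi$ & Exponent of one side of a level set, for a test function $V$, a constant $c$, and $V=0$\\
$p_\ell$, $p^m_\ell$ & Densities of the processes with exponents $\Phi$ and $\Psi_m$\\
$Z=(A,Y)$, $P_z$ & Langevin process and its law; $\ell=\sqrt{2a}$, $\check z=(a,-y)$\\
$\xi$, $\Oc[A]$ & Time change and measure associated with a positive path\\
$h$, $P^h_z$, $\zeta$ & Harmonic function, Doob transform, and lifetime\\
$k_t$, $Q^v_z$ & Density of the lifetime under $hP^h$, and disintegration of $hP^h$\\
$\bA$, $U$ & Langevin excursion and rank of the root
\end{tabular}

\begin{thebibliography}{99}
\bibitem{ALG} C. Abraham and J.-F. Le Gall. Excursion theory for Brownian motion indexed by the Brownian tree. \emph{J. Eur. Math. Soc.} 20 (2018), 2951--3016.
\bibitem{Al} D. Aldous. Tree-based models for random distribution of mass. \emph{J. Stat. Phys.} 73 (1993), 625--641.
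\bibitem{BDW} M. B\"ar, J. Duraj and V. Wachtel. Invariance principles for integrated random walks conditioned to stay positive. \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem{Be} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{BLL} J. Bertoin, J.-F. Le Gall and Y. Le Jan. Spatial branching processes and subordination. \emph{Canad. J. Math.} 49 (1997), 24--54.
\bibitem{BRR} J. Bertoin, A. Riera and A. Rosales-Ortiz. Local times and excursions for self-similar Markov trees. arXiv:2601.10610.
\bibitem{BMC} M. Bousquet-M\'elou and G. Chapuy. The vertical profile of embedded trees. \emph{Electron. J. Combin.} 19 (2012).
\bibitem{BMJ} M. Bousquet-M\'elou and S. Janson. The density of the ISE and local limit laws for embedded trees. \emph{Ann. Appl. Probab.} 16 (2006), 1597--1632.
\bibitem{CM} G. Chapuy and J.-F. Marckert. Note on the density of ISE and a related diffusion. arXiv preprint, 2022.
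\bibitem{CS} P. Chassaing and G. Schaeffer. Random planar lattices and integrated superBrownian excursion. \emph{Probab. Theory Relat. Fields} 128 (2004), 161--212.
\bibitem{DLG} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
\bibitem{DLG2} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Relat. Fields} 131 (2005), 553--603.
\bibitem{Dy1} E. B. Dynkin. A probabilistic approach to one class of nonlinear differential equations. \emph{Probab. Theory Relat. Fields} 89 (1991), 89--115.
\bibitem{Dy2} E. B. Dynkin. \emph{Diffusions, Superdiffusions and Partial Differential Equations}. American Mathematical Society, 2002.
\bibitem{GJW} P. Groeneboom, G. Jongbloed and J. A. Wellner. Integrated Brownian motion, conditioned to be positive. \emph{Ann. Probab.} 27 (1999), 1283--1303.
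\bibitem{Je} T. Jeulin. Application de la th\'eorie du grossissement \`a l'\'etude des temps locaux browniens. In \emph{Lecture Notes in Math.} 1118, Springer, 1985.
\bibitem{LG} J.-F. Le Gall. The Markov property of local times of Brownian motion indexed by the Brownian tree. \emph{Ann. Probab.} 52 (2024).
\bibitem{LGP} J.-F. Le Gall and E. Perkins. A stochastic differential equation for local times of super-Brownian motion. \emph{Ann. Probab.} 53 (2025), 355--390.
\bibitem{McK} H. P. McKean. A winding problem for a resonator driven by a white noise. \emph{J. Math. Kyoto Univ.} 2 (1963), 227--235.
\bibitem{MD} A. Metz-Donnadieu. \emph{Markov property for the vertical profile of random labelled trees and models of Brownian geometry}. PhD thesis.
\bibitem{MP} L. Mytnik and E. Perkins. Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion. \emph{Ann. Probab.} 31 (2003), 1413--1440.
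\bibitem{RRO1} A. Riera and A. Rosales-Ortiz. The structure of the local time of Markov processes indexed by L\'evy trees. \emph{Probab. Theory Relat. Fields} 189 (2024), 1--99.
\bibitem{RRO2} A. Riera and A. Rosales-Ortiz. Excursion theory for Markov processes indexed by L\'evy trees. arXiv:2411.12717.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Sh} M. Sharpe. \emph{General Theory of Markov Processes}. Academic Press, 1988.
\bibitem{Su} S. Sugitani. Some properties for the measure-valued branching diffusion processes. \emph{J. Math. Soc. Japan} 41 (1989), 437--462.
\end{thebibliography}

\end{document}
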